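\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Complete hyperbolic rigid domains]{Complete hyperbolic rigid domains with only trivial bounded plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q45, 32U05.}
\keywords{Kobayashi hyperbolicity, rigid domains, core, plurisubharmonic functions.}

\begin{abstract}
For every $n\ge3$ we construct a rigid pseudoconvex domain in $\C^n$ that is complete Kobayashi hyperbolic and on which every plurisubharmonic function bounded from above is a function of the defining function. This domain coincides with its core and has no nonconstant bounded holomorphic function. We also determine the core of every pseudoconvex polynomial model, and show that six is the least degree of a hyperbolic one with nonempty core in $\C^3$. Finally, we answer two questions of Gaussier and Shcherbina on antipeak functions.
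\end{abstract}

\maketitle

\section*{Introduction}

A bounded domain in $\C^n$ is Kobayashi hyperbolic and carries many bounded plurisubharmonic (psh.) functions. For unbounded domains the two properties are linked in one direction: by a theorem of Sibony \cite{Si81}, a bounded continuous strictly psh. function forces hyperbolicity. In this paper we determine how badly the converse can fail for rigid domains.

We write $\Delta_r=\{\lambda\in\C:|\lambda|<r\}$ and $\Delta=\Delta_1$. For a domain $\Omega\subset\C^n$, we denote by $k_\Omega$ its Kobayashi pseudometric and by $K_\Omega$ the integrated pseudodistance. The domain is {\sl hyperbolic} if $K_\Omega$ is a distance, and {\sl complete hyperbolic} if this distance is complete. A {\sl rigid} domain is one of the form
$$
\Omega_\Psi=\{(x,\zeta)\in\C^{n-1}\times\C:\ \re\zeta>\Psi(x)\}.
$$
It is pseudoconvex exactly when $\Psi$ is psh. The following notion is due to Harz, Shcherbina and Tomassini \cite{HST}. We use it in the form given in \cite{GS}.

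\begin{definition}
The {\sl core} $\mathfrak c(\Omega)$ is the set of points of $\Omega$ near which no bounded continuous psh. function on $\Omega$ is smooth and strictly psh.
\end{definition}

Shcherbina \cite{Sh} proved that a pseudoconvex domain in $\C^2$ bounded by a continuous graph over $\C\times\mathbb R$ is hyperbolic if and only if its core is empty. Gaussier and Shcherbina \cite[Theorem 2]{GS} then found a nonnegative psh. function $\Psi$ on $\C^2$ such that $\Omega_\Psi\subset\C^3$ is hyperbolic and has a nonempty core. They show that the core contains a pluripolar Wermer type set. Neither completeness nor regularity of the boundary is asserted.

There are related examples among nonrigid domains. Shcherbina and Zhang \cite{SZ} obtained a complete hyperbolic strictly pseudoconvex domain in $\C^2$ with nonempty core and without nonconstant bounded holomorphic functions. S{\l}odkowski \cite{Sl} obtained strictly pseudoconvex domains whose core has interior points. Being strictly pseudoconvex, these domains still carry bounded psh. functions that are strictly psh. on an open set.

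A rigid pseudoconvex domain always carries the negative psh. function
$$
\rho(x,\zeta):=\Psi(x)-\re\zeta,
$$
and with it the convex nondecreasing functions of $\rho$. Our main result says that even complete hyperbolicity need not provide any other.

\begin{theorem}\label{main}
Let $n\ge3$ and $k\ge1$ be integers. There exists a psh. function $\Psi$ of class $\mathcal C^k$ on $\C^{n-1}$ such that
\begin{enumerate}
\item $\Omega_\Psi$ is complete hyperbolic;
\item every psh. function $u\not\equiv-\infty$ on $\Omega_\Psi$ that is bounded from above has the form $u=\chi(\Psi-\re\zeta)$, with $\chi$ convex and nondecreasing on $(-\infty,0)$.
\end{enumerate}
\end{theorem}

By the observation above, (2) is the strongest Liouville property that a rigid pseudoconvex domain can have. By \cite{Sh}, the range $n\ge3$ is optimal.

If one requires $\Psi\ge0$, as in \cite{GS}, then $(\zeta-1)/(\zeta+1)$ is bounded on $\Omega_\Psi$. In that case bounded psh. functions separate any two points at which the pair $(\Psi,\zeta)$ takes different values. Again, nothing more is true in general.

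\begin{theorem}\label{nonneg}
For every $n\ge3$ there exists a nonnegative psh. function $\Psi$ of class $\mathcal C^\infty$ on $\C^{n-1}$ such that $\Omega_\Psi$ is complete hyperbolic and every psh. function on $\Omega_\Psi$ that is bounded from above depends only on $(\Psi(x),\zeta)$.
\end{theorem}

\begin{corollary}\label{cor}
The domains of Theorems \ref{main} and \ref{nonneg} satisfy $\mathfrak c(\Omega_\Psi)=\Omega_\Psi$. On the domain of Theorem \ref{main}, every bounded holomorphic function is constant.
\end{corollary}

The rigid domains that serve as local models at points of finite type are defined by polynomials. For polynomials we describe the core completely, and we find the exact degree at which the equivalence of \cite{Sh} breaks down in $\C^3$.

\begin{theorem}\label{poly}
Let $P$ be a real psh. polynomial on $\C^{n-1}$, $n\ge3$.
\begin{enumerate}
\item The core of $\Omega_P$ is the union of the affine algebraic curves contained in $\Omega_P$.
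\item If $P=|x_1^3-3x_1+x_2^3|^2+\sum_{3\le j\le n-1}|x_j|^2$, then $\Omega_P$ is complete hyperbolic and $\mathfrak c(\Omega_P)=\Omega_P$.
\item If $n=3$ and $\deg P\le5$, then the following are equivalent: $\mathfrak c(\Omega_P)$ is empty; $\Omega_P$ is hyperbolic; $\Omega_P$ contains no nonconstant entire curve.
\end{enumerate}
\end{theorem}

A {\sl strong antipeak function at infinity} for an unbounded domain is a bounded continuous positive psh. function that tends to $0$ at infinity. By \cite[Theorem 1]{GS}, its existence implies hyperbolicity. Remark 1 of \cite{GS} shows that for strictly pseudoconvex domains it even implies that the core is empty, and leaves the general case open. Remark 2 there asks about the converse. Both questions have short answers.

\begin{theorem}\label{anti}
Every unbounded domain in $\C^n$ with a strong antipeak function at infinity has an empty core. The converse fails for a rigid strictly pseudoconvex domain in $\C^3$ with real analytic boundary.
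\end{theorem}

Theorem \ref{main} is built on a flat bundle of balls whose monodromy is dense in $U(2)$. The use of dense unitary monodromy to destroy functions goes back to Grauert \cite{Gra}; see Deng and Forn{\ae}ss \cite{DF} for ball bundles over compact manifolds. Punctured compact Riemann surfaces were used to produce cores in \cite{HST}. Our task is to realize the flat structure inside a rigid domain over all of $\C^{n-1}$, and to prove completeness although no bounded function is available to control discs at infinity. For the latter we use value distribution theory.

In Section \ref{s1} we prove the criteria for completeness. Section \ref{s2} contains the constructions and the Liouville properties. Theorems \ref{main} and \ref{nonneg} and Corollary \ref{cor} are proved in Section \ref{s3}, Theorem \ref{poly} in Section \ref{s4}, and Theorem \ref{anti} in Section \ref{s5}.

\section{Criteria for Kobayashi completeness}\label{s1}

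By a {\sl disc} in $\Omega$ we mean a holomorphic map $\phi$ from a neighbourhood of $\overline\Delta$ to $\Omega$. Its center is $\phi(0)$. Note that $K_\Omega(\phi(0),\phi(\lambda))<1$ for $|\lambda|\le1/2$.

We call a function on $\Omega$ {\sl $K$-bounded} if it is bounded on every Kobayashi ball $B=\{K_\Omega(p,\cdot)<r\}$. This property is preserved by holomorphic pull-back. To verify it we use the following principle. Suppose that $\tau$ is locally Lipschitz and that
\begin{equation}\label{lip}
\limsup_{\lambda\to0}\frac{|\tau(\phi(\lambda))-\tau(\phi(0))|}{|\lambda|}\le C
\end{equation}
for all discs centered in $B$. Then integration along paths gives $|\tau-\tau(p)|\le Cr$ on $B$. We shall also use Harnack's inequality $|\nabla\log h(0)|\le2/r$ for positive harmonic functions $h$ on $\Delta_r$.

\subsection{Finite boundary points}
We say that a continuous real function $\Psi$ has {\bf Property $(\mathcal S)$} if near every point $x_0$ there is a pluriharmonic function $q\le\Psi$ with $q(x_0)=\Psi(x_0)$. Such a function is psh., and the property is preserved by holomorphic pull-back. The next lemma is a standard localization; compare \cite{NP}.

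\begin{lemma}\label{complete}
If $\Psi$ has Property $(\mathcal S)$ and all coordinate functions are $K$-bounded on $\Omega=\Omega_\Psi$, then $\Omega$ is complete hyperbolic.
\end{lemma}

\begin{proof}
The discs centered in a Kobayashi ball $B$ send $\Delta_{1/2}$ into a fixed bounded set. Hence they satisfy $\norm{\phi(\lambda)-\phi(0)}\le C|\lambda|$ on $\Delta_{1/2}$, and $k_\Omega(\cdot\,;v)\ge\norm v/C$ on $B$. So $\Omega$ is hyperbolic, and a $K_\Omega$-Cauchy sequence $(p_j)$ has a Euclidean limit $p=(x_0,\zeta_0)$.

Suppose that $p\in\partial\Omega$. Choose $B$ to contain all points at distance at most $1$ from the sequence. The function $h=\re\zeta-q(x)$ is pluriharmonic near $p$, is positive on $\Omega$ near $p$, and vanishes at $p$. There are a neighbourhood $W$ of $p$ and $r>0$ such that $h\circ\phi$ is defined and positive on $\Delta_r$ for all discs centered in $B\cap W$. Thus $\log h$ satisfies \eqref{lip} for these discs. For large $j$ and $l$, almost minimizing paths from $p_j$ to $p_l$ stay in $B\cap W$. So $(\log h(p_j))$ is a Cauchy sequence, which contradicts $h(p)=0$.
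\end{proof}

\subsection{A cubic with hyperbolic fibres}
Throughout the paper we put
$$
g(x,y):=x^3-3x+y^3.
$$
Part (2) of the next lemma plays the role of Eastwood's theorem on hyperbolic fibrations \cite{Ea}.

\begin{lemma}\label{cubic}
\begin{enumerate}
\item Each curve $\{g=t\}$ is irreducible, has points where $dg\neq0$, and contains no nonconstant entire curve.
\item If $a,b$ are holomorphic on a domain and $g(a,b)$ is $K$-bounded, then $a$ and $b$ are $K$-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The polynomial $p_t(x)=t+3x-x^3$ has no triple root, so it has a simple one. By Eisenstein's criterion, $y^3-p_t(x)$ is irreducible. The form $dg$ vanishes only at $(\pm1,0)$.

Let $r_1\ne r_2$ be roots of $p_t$. Suppose that $Y^3=p_t(X)$ with $X,Y$ entire and $X$ nonconstant. Since $r_j$ has multiplicity $1$ or $2$, all zeros of $X-r_j$ have order divisible by $3$. So $X-r_j=h_j^3$ with $h_j$ entire. As $h_1^3-h_2^3$ is a nonzero constant, $h_1/h_2$ omits the three cube roots of unity, and is constant by Picard's theorem. Then $X$ is constant, a contradiction.

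(2) Fix a Kobayashi ball $B$. For discs $\phi$ centered in $B$, the functions $g(a,b)\circ\phi$ are uniformly bounded on $\Delta_{1/2}$. We claim that the functions $a\circ\phi$ form a normal family on $\Delta_{1/2}$ for the spherical metric.

If not, Zalcman's lemma \cite{Za} gives rescalings $a\circ\phi_j(\lambda_j+\varepsilon_j\lambda)$, with $\varepsilon_j\to0$, that converge to a nonconstant entire function $X$. Along a subsequence, the same rescalings of $g(a,b)$ converge to a bounded entire function, that is, to a constant $t$. The rescalings of $b$ are then locally bounded and have a limit $Y$ with $g(X,Y)=t$. This contradicts (1).

By equicontinuity there is $r>0$ such that $|a(\phi(0))|\ge e$ implies $|a\circ\phi|>1$ on $\Delta_r$. By Harnack's inequality, $\tau=\log\log\max(|a|,e)$ satisfies \eqref{lip}. Hence $a$ is bounded on $B$, and so is $b$.
\end{proof}

\subsection{An estimate at infinity}
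For an integer $N\ge1$, choose a polynomial $A_N(z)$ such that $(z^2-1)^N$ divides $A_N$ and $(z^2+1)^N$ divides $A_N-1$. We set
$$
F_N(z,y):=A_N(z)+(z^4-1)^Ny,\qquad L(z):=\tfrac12\log(1+|z|^2).
$$
We denote the Laplacian by $\nabla^2$. Let $\mu(z)|dz|$ be the Poincar\'e metric of $\C\setminus\{\pm1\}$, normalized by $\nabla^2\log\mu=\mu^2$. Since $(1+|z|^2)\mu(z)\to\infty$ at the three punctures, there is an absolute constant $c_0$ with
\begin{equation}\label{c0}
\nabla^2L=2(1+|z|^2)^{-2}\le c_0\,\mu^2 .
\end{equation}

\begin{proposition}\label{estimate}
Let $m\ge1$, $N\ge2c_0m$ and $F=F_N$. Let $\psi$ be a continuous function on $\C^2$ such that, for some constant $C_0$,
\begin{equation}\label{lower}
\psi(z,y)\ge\log^+|F(z,y)|-mL(z)-C_0 .
\end{equation}
Then $z$ and $\zeta$ are $K$-bounded on $\Omega_\psi$.
\end{proposition}

\begin{proof}
Put $\Theta=1+L(z)+|\zeta|$. Let $\phi=(z,y,\zeta)$ be a disc in $\Omega_\psi$ and let $\Theta_0=\Theta(\phi(0))$. We regard $F$ and $L$ as functions of $\lambda$, and write $M(r,v)$ for the mean of $v$ over $\partial\Delta_r$. All constants below are independent of $\phi$.

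\medskip\noindent{\bf Claim 1.} {\sl We have $M(3/4,L)\le C\Theta_0$.}

\smallskip
We follow the curvature approach to the second main theorem, in a form that involves no derivative at the origin. If $|F(0)|\ge1/2$, let $a=1$ and $F_*=F$. Otherwise let $a=i$ and $F_*=F-1$. In both cases $|F_*(0)|\ge1/2$ and $(z^2-a^2)^N$ divides $F_*$. In particular $z(0)\ne\pm a$. Set
$$
\nu(r)=M(r,\log|z^2-a^2|)-\log|z(0)^2-a^2| .
$$
Jensen's formula, \eqref{lower} and the harmonicity of $\re\zeta$ give
\begin{equation}\label{count}
N\nu(r)\le M(r,\log^+|F|)+2\log2\le\re\zeta(0)+mM(r,L)+C.
\end{equation}

Let $\gamma=\mu(z/a)^2|z'|^2$. Away from the zeros of $z^2-a^2$ this function is smooth, and $\nabla^2\log\gamma=2\gamma$ wherever $\gamma>0$. Therefore, away from these zeros,
$$
\nabla^2\log(1+\gamma)\ge\frac{2\gamma^2}{1+\gamma}\ge\max(0,2\gamma-2).
$$
The function $v=\log(1+\gamma)+2\log|z^2-a^2|$ is bounded from above near the zeros, because $\mu(z)\le2/\operatorname{dist}(z,\{\pm1\})$. So it extends subharmonically across them. It follows that $\gamma$ is locally integrable and that $\nabla^2v\ge2\gamma-2$ as distributions. Put
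$$
T(r)=\int_0^r\log\frac rs\;M(s,\gamma)\,s\,ds .
$$
Jensen's formula for $v$ and the concavity of the logarithm yield
\begin{equation}\label{smt}
2T(r)-\tfrac12\le M(r,v)-v(0)\le\log(1+M(r,\gamma))+2\nu(r).
\end{equation}
By \eqref{c0},
\begin{equation}\label{LT}
M(r,L)\le\Theta_0+c_0T(r).
\end{equation}
Since $N\ge2c_0m$, \eqref{count} and \eqref{LT} give $2\nu(r)\le T(r)+C\Theta_0$. Then \eqref{smt} becomes
$$
T(r)\le C_1\Theta_0+\log(1+M(r,\gamma)),\qquad0<r<1 .
$$

We conclude as in Ahlfors' lemma \cite{Ah}. The function
$$
t(\lambda)=T(|\lambda|)-C_1\Theta_0+\tfrac14(|\lambda|^2-1)
$$
is continuous on $\overline\Delta$ and satisfies $\nabla^2t=M(|\lambda|,\gamma)+1\ge e^t$. The function $t_0=\log\big(8(1-|\lambda|^2)^{-2}\big)$ satisfies $\nabla^2t_0=e^{t_0}$. On the relatively compact open set $\{t>t_0\}$, the difference $t-t_0$ is subharmonic with zero boundary values. So this set is empty. Hence $T(3/4)\le C\Theta_0$, and Claim 1 follows from \eqref{LT}.

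\medskip\noindent{\bf Claim 2.} {\sl There is $C_2\ge1$ such that $C_2^{-1}\Theta_0\le\Theta(\phi(\lambda))\le C_2\Theta_0$ for $|\lambda|\le1/2$.}

\smallskip
As $L$ is nonnegative and subharmonic, Claim 1 gives $L\le C\Theta_0$ on $\Delta_{2/3}$. By \eqref{lower}, $\re\zeta\ge-C\Theta_0$ there. The Borel--Carath\'eodory inequality then gives $|\zeta|\le C\Theta_0$ on $\overline\Delta_{1/2}$. This proves the upper bound. The lower bound follows by composing $\phi$ with the automorphism of $\Delta$ that exchanges $0$ and $\lambda$.

\medskip
We now show that the logarithm of
$$
\Xi:=\max\big(\log|z|,\ 2C_2(2+|\zeta|)\big)
$$
satisfies \eqref{lip} for all discs, which will finish the proof. Note that $\Theta\le2\Xi$. By Claim 2 and the Schwarz lemma,
\begin{equation}\label{zeta}
|\zeta(\lambda)-\zeta(0)|\le4C_2\Theta_0|\lambda|\quad\text{on }\Delta_{1/2}.
\end{equation}
This gives the required bound for the second entry of the maximum.

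The first entry matters only if $\log|z(0)|\ge2C_2(2+|\zeta(0)|)$, so assume this. Let $r_0=1/(8C_2^2)$. If $|z(\lambda)|\le1$ for some $\lambda\in\Delta_{r_0}$, then Claim 2 and \eqref{zeta} give
$$
\Theta_0\le C_2(2+|\zeta(\lambda)|)\le C_2(2+|\zeta(0)|)+\tfrac12\Theta_0 .
$$
Then $\Theta_0\le\log|z(0)|$, which is false. So $\log|z|$ is positive and harmonic on $\Delta_{r_0}$, and Harnack's inequality gives the bound for the first entry.
\end{proof}

\section{Construction of two functions on $\C^2$ and their Liouville properties}\label{s2}

We fix an irrational number $\beta\in(0,1)$ and put $X=\C\setminus\{z^4=1\}$. For every $N$, the map $(z,y)\mapsto(z,w)=(z,F_N(z,y))$ is an automorphism of $X\times\C$.

\subsection{Construction of the function $\psi_1$}
Let $\Pi_1$ and $\Pi_{-1}$ be the orthogonal projections of $\C^2$ onto the lines spanned by $(1,0)$ and $(1,1)$. Let $\Gamma\subset U(2)$ be the group generated by the complex reflections
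$$
R_b=I+(e^{-2\pi i\beta}-1)\Pi_b,\qquad b=\pm1.
$$
Since $\beta$ is irrational, the Lie algebra of $\overline\Gamma$ contains $i\Pi_1$ and $i\Pi_{-1}$. Their traceless parts are linearly independent, so their iterated brackets span $\mathfrak{su}(2)$. As $\Pi_1$ has nonzero trace, $\Gamma$ is dense in $U(2)$.

\begin{lemma}\label{matrix}
For every $k\ge1$ there is a multivalued holomorphic map $Y:\C\setminus\{\pm1\}\to GL_2(\C)$ with the following properties.
\begin{enumerate}
\item Analytic continuation along loops multiplies $Y$ on the left by elements of $\Gamma$, and every element of $\Gamma$ occurs.
\item Near $b=\pm1$, up to a constant unitary factor on the left,
$$Y(z)=\operatorname{diag}\big(1,(z-b)^{-\beta}\big)Z_b(z).$$
Here $Z_b$ is holomorphic and invertible at $b$, and its entry $(Z_b)_{21}$ is divisible by $(z-b)^{k+1}$.
\item There are $m\ge1$ and $C$ such that $\norm{Y^{-1}}\le Ce^{mL}$ and $\norm{(z^2-1)Y}\le Ce^{mL}$ on $\C\setminus\{\pm1\}$.
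\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the flat rank two bundle over $\C\setminus\{\pm1\}$ whose sections are the multivalued $\C^2$-valued functions that are multiplied by $R_b$ along the standard loop around $b$. Let $(e,e')$ be an orthonormal eigenbasis of $R_b$ with $R_be=e$. Then $(e,(z-b)^{-\beta}e')$ is a frame of $E$ on a punctured neighbourhood of $b$, and we use it to extend $E$ across $b$. The monodromy at infinity is unitary, hence diagonalizable. So we can extend $E$ across infinity by a frame of the form $(z^{\theta_1}e_1,z^{\theta_2}e_2)$ with $\theta_1,\theta_2$ real.

By the Birkhoff--Grothendieck theorem \cite{Gro}, the resulting bundle on $\mathbb P^1$ is a sum of line bundles. So it has a frame over $\C$ that is meromorphic at infinity. Let $Y$ be the matrix with these columns. It has all the stated properties, except possibly the divisibility in (2).

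After multiplying $Y$ on the right by a generic constant matrix, we have $(Z_b)_{22}(b)\ne0$ for both $b$. Choose a polynomial $Q$ congruent to $-(Z_b)_{21}/(Z_b)_{22}$ modulo $(z-b)^{k+1}$ for both $b$. Multiplying $Y$ on the right by $\left(\begin{smallmatrix}1&0\\Q&1\end{smallmatrix}\right)$ gives the divisibility. The other properties are preserved, with larger $m$ and $C$.
\end{proof}

Having fixed $Y$ and $m$, we choose $N\ge\max(k+1,2c_0m)$ and define, for $z\ne\pm1$,
$$
S(z,w):=Y(z)\binom1w,\qquad\psi_1(z,y):=\log\norm{S(z,F_N(z,y))}.
$$
Since $\Gamma$ is unitary, $\psi_1$ is single valued.

\begin{lemma}\label{psi1}
The function $\psi_1$ extends to a $\mathcal C^k$ function on $\C^2$ that has Property $(\mathcal S)$ and satisfies \eqref{lower}.
\end{lemma}

\begin{proof}
Both $F_N$ and $(Z_b)_{21}$ are divisible by $(z-b)^{k+1}$. So near the line $\{z=b\}$ we have
$$
\psi_1=\tfrac12\log\big(|s_1|^2+|z-b|^{2k+2-2\beta}|s_2|^2\big),
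$$
where $s_1,s_2$ are holomorphic and $s_1(b,y)=(Z_b)_{11}(b)\neq0$. This gives the $\mathcal C^k$ extension.

Property $(\mathcal S)$ holds at points of this line with $q=\log|s_1|$. At a point with $z\ne\pm1$ it holds with $q=\log|\langle S,e\rangle|$, where $e$ is the unit vector in the direction of the value of $S$ at that point. Finally, $\norm S\ge\norm{(1,w)}/\norm{Y^{-1}}$, and Lemma \ref{matrix}(3) gives \eqref{lower}.
\end{proof}

\subsection{The Liouville property of $\Omega_{\psi_1}$}
We need the following standard inequality of Caccioppoli type.

\begin{lemma}\label{cacc}
Let $\omega$ be a smooth closed positive $(l-1,l-1)$-form on a domain $D\subset\C^l$, and let $u$ be psh. on $D$ with $0\le u\le1$. If $\eta$ is a smooth real function and $\supp\eta\cap\supp\omega$ is compact in $D$, then
$$
\int\eta^2\,du\wedge d^cu\wedge\omega\le4\int d\eta\wedge d^c\eta\wedge\omega .
$$
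\end{lemma}

\begin{proof}
Bounded psh. functions belong to $W^{1,2}_{\rm loc}$, so by convolution we may assume that $u$ is smooth. By Stokes' theorem,
$$
0\le\int\eta^2u\,dd^cu\wedge\omega=-\int\eta^2du\wedge d^cu\wedge\omega-2\int\eta u\,d\eta\wedge d^cu\wedge\omega .
$$
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Let $\mathcal D(\eta)$ denote the Dirichlet integral of a function of one complex variable. Both $\C$ and $X$ are parabolic. That is, each carries smooth compactly supported functions $0\le\eta\le1$ that equal $1$ on a given compact set and have $\mathcal D(\eta)$ arbitrarily small.

\begin{proposition}\label{liou1}
Every bounded psh. function on $\Omega_{\psi_1}$ depends only on $\psi_1-\re\zeta$.
\end{proposition}

\begin{proof}
Let $u$ be psh. with $0\le u\le1$. In the coordinates $(z,w,\zeta)$, the part of $\Omega_{\psi_1}$ over $X$ is
$$
D=\{(z,w,\zeta)\in X\times\C^2:\ \norm\sigma<1\},\qquad\sigma:=e^{-\zeta}S(z,w),
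$$
and $\psi_1-\re\zeta=\log\norm\sigma$. For any branch of $Y$, the functions $(z,\sigma)$ are local coordinates on $D$.

\medskip\noindent{\bf Claim 1.} {\sl In these coordinates, $u$ is locally independent of $z$.}

\smallskip
Let $0\le\theta\le1$ be smooth with compact support in $(0,1)$, and put
$$
\omega=\theta(\norm\sigma)\,(dd^c\norm\sigma^2)^2 .
$$
Locally, $\omega$ is the pull-back by $\sigma$ of a unitarily invariant nonnegative form of top degree on $\C^2$. So it is well defined, closed and positive on $D$.

Take cutoff functions $\eta_1(\zeta)$ on $\C$ and $\eta_2(z)$ on $X$ as above, and let $\eta=\eta_1\eta_2$. Then $\supp\eta\cap\supp\omega$ is compact in $D$, and Lemma \ref{cacc} gives
\begin{equation}\label{energy}
\int\eta^2du\wedge d^cu\wedge\omega\le8\int d\eta_1\wedge d^c\eta_1\wedge\omega+8\int\eta_1^2\,d\eta_2\wedge d^c\eta_2\wedge\omega .
\end{equation}
For fixed $z$, the value of $\sigma$ determines $w$, and determines $\zeta$ modulo $2\pi i$. So $\sigma$ has bounded multiplicity on $\{\zeta\in\supp\eta_1\}$. By Fubini's theorem, the last integral is at most $C(\eta_1)\mathcal D(\eta_2)$.

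Next we bound the mass of $\omega$ on a slice $\{\zeta=\text{const}\}$ independently of $\zeta$. For fixed $\zeta$, the function
$$
v(z,w)=\log(1+\norm\sigma^2)+2\log|z^2-1|
$$
is smooth and psh. on $X\times\C$. On the slice of $D$ we have
$$
(dd^cv)^2=(1+\norm\sigma^2)^{-3}(dd^c\norm\sigma^2)^2\ge\omega/8 .
$$
Let $v_0=(m+2)\log(1+|z|^2+|w|^2)$. By Lemma \ref{matrix}(3), $v\le v_0+C_\zeta$. Hence $v$ extends to a psh. function on $\C^2$, and $v_j=\max(v,v_0-j)$, $j\geq1$, differs from $v_0$ by a bounded function.

Two locally bounded psh. functions on $\C^2$ that both equal $c\log(1+\norm\cdot)+O(1)$, with the same $c>0$, have the same finite total Monge--Amp\`ere mass \cite[Section 5.6]{Kl}. Moreover, $v_j=v$ on any given relatively compact open subset of $X\times\C$ when $j$ is large. So the mass of $\omega$ on the slice is at most $8\int_{\C^2}(dd^cv_0)^2$, which does not depend on $\zeta$.

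The right-hand side of \eqref{energy} is therefore at most $C\mathcal D(\eta_1)+C(\eta_1)\mathcal D(\eta_2)$. Choosing first $\eta_1$ and then $\eta_2$, we make this arbitrarily small while keeping $\eta=1$ on a given compact set. Thus $du\wedge d^cu\wedge\omega=0$. In the coordinates $(z,\sigma)$ this reads $\theta(\norm\sigma)|\partial u/\partial z|^2=0$ almost everywhere. As $\theta$ is arbitrary, $\partial u/\partial z=0$. Since a psh. function is determined by its values almost everywhere, Claim 1 follows.

\medskip
Let $\widetilde X$ be the universal cover of $X$, and let $\widetilde D$ be the pull-back of $D$ to $\widetilde X$. Then $Y$ is single valued on $\widetilde X$, and $\sigma$ is a submersion from $\widetilde D$ to the punctured unit ball $B^*\subset\C^2$.

\medskip\noindent{\bf Claim 2.} {\sl Every fibre of $\sigma:\widetilde D\to B^*$ is nonempty and connected.}

\smallskip
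Let $Y_2$ be the second column of $Y$, and let $G=[Y_2]:\widetilde X\to\mathbb P^1$. This map is equivariant, and all orbits of $\Gamma$ in $\mathbb P^1$ are dense. So $G$ is nonconstant. The image of its set of noncritical points is nonempty, open and $\Gamma$-invariant, hence is all of $\mathbb P^1$.

Given $s\in B^*$, let $\xi_s=\det(s,Y_2)/\det Y$ be the first component of $Y^{-1}s$. By what we have just shown, $\xi_s$ has a simple zero on $\widetilde X$. The equation $\sigma=s$ says that $e^{-\zeta}=\xi_s(\tilde z)$, and it then determines $w$. So the fibre is the covering of the connected surface $\widetilde X\setminus\{\xi_s=0\}$ defined by $\log\xi_s$. A loop around a simple zero acts transitively on its sheets. This proves Claim 2.

\medskip
By the two claims, $u=U\circ\sigma$ on $\widetilde D$ for a psh. function $U$ on $B^*$. Deck transformations show that $U$ is $\Gamma$-invariant. Given $R\in U(2)$, take $R_j\in\Gamma$ tending to $R$. Upper semicontinuity gives $U(Rs)\ge\limsup U(R_js)=U(s)$. Applying this also to $R^{-1}$, we see that $U$ is radial.

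Thus $U(s)=\chi(\log\norm s)$, where $\chi$ is convex and bounded on $(-\infty,0)$, hence nondecreasing. The psh. functions $u$ and $\chi(\psi_1-\re\zeta)$ agree off $\{z^4=1\}$, so they agree on all of $\Omega_{\psi_1}$.
\end{proof}

\subsection{Construction of the nonnegative function $\psi_2$}
Here we use the rank one version of the same idea. Take $m=2$, an integer $N\ge4c_0$ and $F=F_N$, and put
$$
s:=|z^2-1|^{-\beta}|F|,\qquad\psi_2:=s\,e^{-1/s}.
$$
Both functions are defined to be $0$ on $\{F=0\}$, a set which contains the lines $\{z=\pm1\}$.

\begin{proposition}\label{liou2}
The function $\psi_2$ is of class $\mathcal C^\infty$, has Property $(\mathcal S)$ and satisfies \eqref{lower} with $m=2$. Every bounded psh. function on $\Omega_{\psi_2}$ depends only on $(\psi_2,\zeta)$.
\end{proposition}

\begin{proof}
We have $\psi_2=\chi_0(\log s)$, where $\chi_0(t)=\exp(t-e^{-t})$ is strictly increasing and convex. Off $\{F=0\}$ the function $\log s$ is pluriharmonic, so the tangent lines of $\chi_0$ give Property $(\mathcal S)$ there. On $\{F=0\}$ we take $q=0$.

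On compact sets $|F|\le C|z^2-1|$. Hence $s\le C|F|^{1-\beta}$, and the derivatives of $\log s$ of order $j\geq1$ are $O(|F|^{-j})$. It follows that $\psi_2$ and each of its derivatives are $O(|F|^l)$ for every $l$. So $\psi_2$ is smooth. Also
$$
\psi_2\ge\max(0,s-1)\ge\log^+s\ge\log^+|F|-2L.
$$

Let $u$ be psh. on $\Omega_{\psi_2}$ with $0\le u\le1$, and fix $\zeta$ with $\re\zeta>0$. The corresponding slice is $\{s<R\}$ for some $R>0$. Over $X$ it equals $\{|\sigma|<R\}$, where $\sigma=(z^2-1)^{-\beta}w$. Apply Lemma \ref{cacc} with $\omega=\theta(|\sigma|/R)\,dd^c|\sigma|^2$ and $\eta=\eta_2(z)$. The right-hand side is at most $C\mathcal D(\eta_2)$. So, as in Claim 1 above, $u(\cdot,\zeta)$ is locally a function of $\sigma$ where $\sigma\neq0$.

Over $\widetilde X$, the map $(\tilde z,\sigma)$ identifies the set $\{0<|\sigma|<R\}$ with $\widetilde X\times(\Delta_R\setminus\{0\})$. Hence $u(\cdot,\zeta)=U(\sigma)$, where $U$ is subharmonic and invariant under rotation by the angle $2\pi\beta$. As before, $U$ is radial, and is a bounded convex nondecreasing function of $\log|\sigma|$. So $U(s)$ extends to a continuous psh. function on $\{s<R\}$. It equals $u(\cdot,\zeta)$ almost everywhere, hence everywhere. Since $\psi_2$ determines $s$, the proof is complete.
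\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{nonneg} and of Corollary \ref{cor}}\label{s3}

\subsection{Proof of Theorems \ref{main} and \ref{nonneg}}
The domains of Section \ref{s2} still contain complex lines over $\{z^4=1\}$. We remove them by means of the cubic $g$. Define surjective polynomial maps $\pi_l:\C^{l+1}\to\C^l$ and $\Phi_l:\C^l\to\C^2$, for $l\ge2$, by
\begin{gather*}
\pi_l(x)=(x_1,\dots,x_{l-1},g(x_l,x_{l+1})),\\
\Phi_2(x_1,x_2)=(g(x_1,x_2),x_1),\qquad\Phi_{l+1}=\Phi_l\circ\pi_l .
\end{gather*}
For Theorem \ref{main}, let $\psi=\psi_1$ and $\kappa=\psi_1-\re\zeta$. For Theorem \ref{nonneg}, let $\psi=\psi_2$ and $\kappa=(\psi_2,\zeta)$. Write $\Omega_l=\Omega_{\psi\circ\Phi_l}$. We show that
$$
\Psi:=\psi\circ\Phi_{n-1}
$$
has the required properties. It inherits from $\psi$ its regularity, Property $(\mathcal S)$ and, in the second case, nonnegativity.

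\medskip\noindent{\bf Completeness.}
By Proposition \ref{estimate}, $z$ and $\zeta$ are $K$-bounded on $\Omega_\psi$. So $g(x_1,x_2)$ and $\zeta$ are $K$-bounded on $\Omega_2$. By Lemma \ref{cubic}(2), so are $x_1$ and $x_2$. The same lemma shows by induction that all coordinates are $K$-bounded on every $\Omega_l$. Lemma \ref{complete} now applies.

\medskip\noindent{\bf The Liouville property.}
We show that every bounded psh. function $u$ on $\Omega_l$ depends only on the pull-back of $\kappa$.

Let first $l=2$. Up to an automorphism of the target, $\Phi_2$ is the map $(x_1,x_2)\mapsto(x_1,x_2^3)$. Thus $\Omega_\psi$ is the quotient of $\Omega_2$ by $\iota(x_1,x_2,\zeta)=(x_1,e^{2\pi i/3}x_2,\zeta)$, with branch locus $\{z=y^3-3y\}$.

Every nonempty fibre of $\kappa$ in $\Omega_\psi$ meets the branch locus. For $\psi_1$ this is seen by varying $\zeta$. For $\psi_2$, consider the continuous subharmonic function $y\mapsto\psi_2(y^3-3y,y)$. It vanishes where $y^3-3y=1$ and is positive where $y^3-3y=i$. So it is nonconstant, hence unbounded, and it takes every value in $[0,\infty)$.

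The invariant psh. functions
$$
\max_{0\le j\le2}u\circ\iota^j\qquad\text{and}\qquad\frac13\sum_{j=0}^2u\circ\iota^j
$$
descend to bounded psh. functions on $\Omega_\psi$. By Proposition \ref{liou1} or \ref{liou2}, both depend only on $\kappa$. They agree on the branch locus, so they agree everywhere. A maximum equals an average only when all terms are equal. Hence $u$ coincides with both functions, which settles the case $l=2$.

Now let $u$ be bounded and psh. on $\Omega_{l+1}$. The fibres of $\pi_l\times{\rm id}:\Omega_{l+1}\to\Omega_l$ are irreducible affine algebraic curves. Their normalizations are compact Riemann surfaces with finitely many points removed, so $u$ is constant on each fibre. By Lemma \ref{cubic}(1), the map has a local holomorphic section near every point of $\Omega_l$. Hence $u$ descends to a bounded psh. function on $\Omega_l$, and the induction is complete.

If $u$ is only bounded from above, we apply this result to $e^u$. This proves Theorem \ref{nonneg}. In the case of Theorem \ref{main} we obtain $u=\chi(\rho)$. Restricting $u$ to a half-plane $\{x=\text{const}\}$ shows that $\chi$ is convex. Being bounded from above on $(-\infty,0)$, it is nondecreasing. \qed

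\subsection{Proof of Corollary \ref{cor}}
Suppose that a bounded continuous psh. function $u$ is smooth and strictly psh. on a Euclidean ball $B\subset\Omega_\Psi$. For every real $\theta\in\mathcal C_0^\infty(B)$, the function $u+\varepsilon\theta$ is psh. when $\varepsilon$ is small. So every such $\theta$ depends only on $(\Psi,\zeta)$. This is impossible, because $(\Psi,\zeta)$ is not injective on $B$. Hence $\mathfrak c(\Omega_\Psi)=\Omega_\Psi$.

Let $f$ be a bounded holomorphic function on the domain of Theorem \ref{main}. Its real and imaginary parts are functions of $\rho$. So $f$ is independent of $\operatorname{Im}\zeta$, and therefore of $\zeta$. A function of $\rho$ that is independent of $\zeta$ is constant. \qed

\begin{remark}
The function $\Psi$ of Theorem \ref{main} depends on $k$, and is real analytic outside an algebraic hypersurface. Whether Theorem \ref{main} holds with $k=\infty$ is left open here.
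\end{remark}

\section{Proof of Theorem \ref{poly}}\label{s4}

We use three known results.
\begin{itemize}
\item[(a)] Suppose that the boundary of a pseudoconvex domain $\Omega$ is smooth and real analytic near $p$, and contains no germ of a complex curve through $p$. Then $p$ is of finite type \cite{DA}. Consequently \cite{Cho,Si87} there is a local psh. peak function at $p$. This is a function $\varphi$, continuous on $\overline\Omega\cap W$ and psh. on $\Omega\cap W$ for a neighbourhood $W$ of $p$, with $\varphi(p)=0$ and $\varphi<0$ elsewhere.
\item[(b)] (Kiselman \cite{Ki}.) If a psh. function on $\Omega_P$ is bounded from below on each fibre $\{x=\text{const}\}$ and is independent of $\operatorname{Im}\zeta$, then its infimum over $\zeta$ is psh. in $x$.
\item[(c)] (Richberg \cite{Ri}.) Let $v$ be a continuous psh. function such that $v-\varepsilon\norm x^2$ is psh. near $x_0$ for some $\varepsilon>0$. Then $v$ can be modified in a small neighbourhood of $x_0$ so that it stays continuous and psh., and becomes smooth and strictly psh. near $x_0$.
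\end{itemize}

\subsection{Proof of (1)}
A bounded psh. function is constant on every irreducible affine algebraic curve in $\Omega_P$. So these curves lie in the core. Conversely, consider a point of the core. After a translation in $x$, it is $(0,\zeta_0)$.

\medskip\noindent{\bf Claim.} {\sl There is a nonconstant holomorphic map $\gamma:\Delta\to\C^{n-1}$ with $\gamma(0)=0$ such that $P\circ\gamma$ is harmonic.}

\smallskip
Otherwise (a) applies at $p=(0,P(0))$. For small $\delta>0$, the function $\max(\varphi+\delta,0)$ near $p$ extends by zero to a continuous compactly supported function $\varphi_1$ on $\overline\Omega_P$. It is psh. on $\Omega_P$ and positive at $p$. The function $\varphi_2(x,\zeta)=\sup_{t\in\mathbb R}\varphi_1(x,\zeta+it)$ is uniformly continuous and psh. By (b), applied to $\varphi_2+\re\zeta$, the continuous function
$$
v(x)=P(x)+\inf_{t>0}\big(\varphi_2(x,P(x)+t)+t\big)
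$$
is psh. It satisfies $v(0)>P(0)$, and $v=P$ outside a compact subset of some ball $\{\norm x<R\}$.

Put $v_1=\max\big(P,\,v+\varepsilon(\norm x^2-R^2)\big)$ on this ball and $v_1=P$ elsewhere. For small $\varepsilon>0$, (c) turns $v_1$ into a continuous psh. function $v_2$ that is smooth and strictly psh. near $0$, with $v_2-P$ bounded. Then $\exp(v_2-\re\zeta)$ is bounded and psh. on $\Omega_P$, and is smooth and strictly psh. near $(0,\zeta_0)$. This contradiction proves the Claim.

\medskip
We finish with the usual polarization argument. Write $P(x)=\re q(x)+Q(x,\bar x)$, where $q$ is a holomorphic polynomial and every monomial of $Q(x,\xi)$ involves both $x$ and $\xi$. The function $Q(\gamma,\bar\gamma)$ is harmonic, and its Taylor series at $0$ has no pure terms. So it vanishes identically, and therefore $Q(\gamma(\lambda),\overline{\gamma(\lambda')})=0$ for all $\lambda,\lambda'\in\Delta$.

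The same identity holds for all pairs of points in the Zariski closure of $\gamma(\Delta)$. This closure contains an irreducible algebraic curve $V$ through $0$. Thus
\begin{equation}\label{polar}
Q(x,\overline{x'})=0\qquad\text{for all }x,x'\in V.
\end{equation}
In particular $P=\re q$ on $V$. The algebraic curve
\begin{equation}\label{lift}
\{(x,\ \zeta_0+q(x)-q(0)):\ x\in V\}
\end{equation}
therefore lies in $\Omega_P$, and it passes through $(0,\zeta_0)$. \qed

\subsection{Proof of (2)}
The map $(x,\zeta)\mapsto(g(x_1,x_2),x_3,\dots,x_{n-1},\zeta)$ sends $\Omega_P$ to the domain $\{(t,\zeta):\re\zeta>\norm t^2\}$, which is biholomorphic to a ball. So its components are $K$-bounded. By Lemma \ref{cubic}(2), all coordinates are $K$-bounded on $\Omega_P$. The convex function $\norm t^2$ has Property $(\mathcal S)$, hence so does $P$. By Lemma \ref{complete}, $\Omega_P$ is complete hyperbolic. The fibres of the map are affine algebraic curves that cover $\Omega_P$, so $\mathfrak c(\Omega_P)=\Omega_P$. \qed

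\subsection{Proof of (3)}
An empty core implies hyperbolicity (see \cite{Si81} and \cite[Lemma 1]{Sh}), and hyperbolicity excludes nonconstant entire curves. It remains to find such a curve when the core is nonempty.

Let $q$, $Q$ and $V\subset\C^2$ be as in the proof of (1), and let $d=\deg V$. If $d\le2$, then $V$ is isomorphic to $\C$ or to $\C\setminus\{0\}$, and \eqref{lift} contains a nonconstant entire curve. Suppose that $d\ge3$. We show that $Q=0$. Then $\Omega_P$ contains the graph of $q+1$, and we are done.

The homogeneous part of degree $5$ of $Q(x,\bar x)$ is the limit of $t^{-5}Q(tx,t\bar x)$ as $t\to+\infty$, so it is psh. Being odd, it is pluriharmonic, and hence zero. Thus $\deg Q\le4$.

Let $f$ be an irreducible equation of $V$. After a linear change of coordinates, $f$ is monic of degree $d$ in $x_2$. Put $f^*(\xi)=\overline{f(\bar\xi)}$. Division with respect to $x_2$ and then $\xi_2$ gives
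$$
Q=f(x)\,a(x,\xi)+f^*(\xi)\,b(x,\xi)+r(x,\xi),
$$
where $a$ and $b$ have degree at most $4-d\le1$, and $r$ has degree less than $d$ in each of $x_2$ and $\xi_2$. For generic $(x_1,\xi_1)$, \eqref{polar} shows that $r$ vanishes on a $d\times d$ grid of values $(x_2,\xi_2)$. So $r=0$.

Since $f(0)=0$, keeping only the monomials that involve both $x$ and $\xi$ gives $Q=f(x)a_1(\xi)+f^*(\xi)b_1(x)$, with linear forms $a_1,b_1$. As $Q(x,\bar x)$ is real, it equals $\re(f\bar\ell)$ for a linear form $\ell$. Plurisubharmonicity means that
$$
\re\big(df_x(v)\,\overline{\ell(v)}\big)\ge0\qquad\text{for all }x,v\in\C^2 .
$$
By Liouville's theorem, $x\mapsto df_x(v)$ is constant whenever $\ell(v)\ne0$. If $\ell\ne0$, then $f$ is affine, contrary to $d\ge3$. So $\ell=0$ and $Q=0$. \qed

\section{Proof of Theorem \ref{anti}}\label{s5}

Let $\varphi$ be a strong antipeak function at infinity for $\Omega$. Fix $p\in\Omega$ and put $\alpha=\varphi(p)>0$. Choose $R$ such that $\varphi(x)<\alpha/2$ for $\norm x\ge R$, and $\varepsilon>0$ such that $\varepsilon(R+1)^2<\alpha/4$. Define
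$$
u=\max\big(\varphi+\varepsilon\norm x^2,\ 3\alpha/4\big)\quad\text{on }\Omega\cap\{\norm x<R+1\},
$$
and $u=3\alpha/4$ on the rest of $\Omega$. This function is bounded, continuous and psh., and it equals $\varphi+\varepsilon\norm x^2$ near $p$. By Richberg's theorem, $p\notin\mathfrak c(\Omega)$. This proves the first statement.

For the second statement, let $\gamma:\Delta\to\C^2$ be a proper holomorphic embedding (see \cite{Al}), with image $\Sigma$. By the solution of the second Cousin problem in $\C^2$, there is an entire function $f$ with $\Sigma=\{f=0\}$ and $df\ne0$ on $\Sigma$. By Cartan's extension theorem, there is an entire function $h$ with $h(\gamma(\lambda))=\lambda$.

The map $H=(f,x_1f,x_2f,h)$ is an immersion. Indeed, off $\Sigma$ the coordinates are quotients of its components, and on $\Sigma$ the forms $df$ and $dh$ are independent. So $\Psi=\norm H^2$ is real analytic and strictly psh., and $\Omega_\Psi$ is strictly pseudoconvex. Its core is empty, because $\exp(\Psi-\re\zeta)$ is bounded and strictly psh. on it.

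On the other hand, $\Psi(\gamma(\lambda))=|\lambda|^2<1$, so $\Sigma\times\{1\}\subset\Omega_\Psi$. If $\varphi$ were a strong antipeak function at infinity, then $\varphi(\gamma(\lambda),1)$ would be a positive subharmonic function on $\Delta$ tending to $0$ at $\partial\Delta$. This contradicts the maximum principle. \qed

\end{document}
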